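\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\large\bf Absence of Square Root Singularity\\ in Boundary Reflection Matrix}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Neumann reflection amplitudes of $a_{2n}^{(2)}$ affine Toda field theory
have been conjectured to have square root branch points in the rapidity plane.
It is shown here from the Feynman rules, to all orders, that the amplitude of
the lightest particle has only simple one-particle poles inside the physical
strip, and that its high energy limit is fixed by the boundary energy. Each of
these facts contradicts the conjecture at two loops, for every $n$. Together
with the standard equations of factorised scattering, they determine all the
amplitudes to all orders as finite products of hyperbolic blocks. The products
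contain one function $\epsilon$ of the coupling, which is calculated through
two loops. For the parent theory $a_{2n}^{(1)}$ no such function appears, and
the conjecture of Delius and Gandenberger follows to all orders.
\end{abstract}

\section{Introduction}

In a massive integrable field theory on a half line, the reflection amplitudes
$K_a(\theta)$ are constrained by unitarity, crossing-unitarity \cite{GZ} and the
boundary bootstrap \cite{FK}. These equations have infinitely many solutions
\cite{Sas}, and they do not say which one belongs to a given Lagrangian. For
affine Toda field theory with the Neumann boundary condition, the choice was
first guided by one-loop calculations \cite{Kim}.

In the $a_{2n}^{(2)}$ theory some of the one-loop poles have half the usual
residue. Kim and Koh \cite{KK} accounted for this by taking square roots of the
usual building blocks. Put $h=2n+1$, $\sigma=\pi/h$,
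$B=\beta^2/(\beta^2+4\pi)$ and
\begin{equation}
(x)=\frac{\sinh\frac12(\theta+ix\sigma)}{\sinh\frac12(\theta-ix\sigma)},
\qquad
[x]_\epsilon=\frac{(x-\frac12)(x+\frac12)}
{(x-\frac12+\epsilon)(x+\frac12-\epsilon)} .
\end{equation}
Their conjecture for the lightest particle is
\begin{equation}
K_1=[\tfrac12]_B\,[\tfrac32]_B\cdots[h-\tfrac32]_B\,
\sqrt{[n]_B/[n+1]_B}\;,
\label{KK}
\end{equation}
and they checked it at one loop for $n=3$.

Later proposals have been meromorphic. Delius and Gandenberger \cite{DG}
conjectured the Neumann amplitudes of the $a_r^{(1)}$ theories from soliton
reflection matrices and weak-strong duality. These were tested numerically
with the thermodynamic Bethe ansatz for $r=2,3,4$ \cite{AKR}. The work closest
to the present one is that of Fateev and Onofri \cite{FO2}, who conjectured a
one-parameter family of minimal solutions for $a_{2n}^{(2)}$, matched to a
conjectured boundary energy. None of these formulae was derived from the
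Lagrangian. One-loop calculations cannot separate the rival proposals, and the
next order has been regarded as prohibitively laborious \cite{PB}.

In the present paper two properties of $K_1$ are proved graph by graph, to all
orders and without using integrability. They rule out (\ref{KK}) at order
$\beta^4$. If the usual equations of factorised scattering are assumed, as
they are in all the proposals above, the same properties force
\begin{equation}
K_a(\theta)=\prod_{c=1}^{a}\frac{(c-1)(h-c+B)}{(c-1+B)(h-c)}\;
\frac{[n+1-c]_\epsilon\,[n+c]_\epsilon}{[n+c]_B},\qquad a=1,\dots,n,
\label{main}
\end{equation}
to all orders, where $\epsilon$ is a power series in $\beta^2$ determined by
the boundary energy. A two-loop calculation gives
\begin{equation}
\epsilon=\tfrac12B+O(\beta^6).
\label{eps}
\end{equation}
Formula (\ref{main}) is the family of Fateev and Onofri (their eqs.\ (71) and
(72), with $x=1-B$, $w_0=\frac12$ and $w=\frac12-\epsilon$), and their
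parametrisation places the Neumann condition at $\epsilon=B/2$. What is new is
its derivation, with no assumption of minimality or duality. All statements
are about formal power series in $\beta^2$.

Section 2 establishes the two all-order properties. Section 3 contains the
two-loop calculation. The exact amplitudes are derived in section 4, for both
$a_{2n}^{(2)}$ and $a_{2n}^{(1)}$, and section 5 gives the conclusions.

\section{Perturbative Boundary Reflection Matrix}

On the Euclidean half plane $X=(x,y)$, $x>0$, the action is
\begin{equation}
\int d^2X\Big(\tfrac12(\partial\phi)^2+\sum_{j=0}^{h-1}V_j\Big),\qquad
V_j=\frac{m^2}{\beta^2}:\!e^{\beta\alpha_j\cdot\phi}\!:\,,
\end{equation}
\begin{equation}
\alpha_j\cdot\phi=\sqrt{\frac2h}\,\sum_{a=1}^n\frac{M_a}{m}
\cos(2aj\sigma)\,\phi_a,\qquad M_a=2\sqrt2\,m\sin a\sigma .
\label{roots}
\end{equation}
Here $\alpha_j=\alpha_{h-j}$. The vectors $\alpha_0,\dots,\alpha_n$ are the
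simple roots of $a_{2n}^{(2)}$, and the only linear relation among them is
$\sum_{j=0}^{h-1}\alpha_j=0$. Normal ordering refers to the bulk propagators
with the classical masses $M_a$. There is no boundary term.

Let $m_a$ be the physical masses. In this section the free propagators $G_a$
are given the reference masses $m_1\sin a\sigma/\sin\sigma$, and the resulting
finite corrections are treated as vertices. Thus no line is lighter than $m_1$.

The Neumann propagator is $G_a(X-X')+G_a(X-\bar X')$, where $\bar X=(-x,y)$.
Call the two terms a \emph{direct} line and an \emph{image} line. Each vertex
may be integrated over the whole plane with weight $\frac12$. Reflecting one
vertex interchanges the direct and image lines which join it to other points.
The weights $\frac12$ are absorbed by identifying graphs related by such
\emph{switchings}.

A path or cycle is \emph{odd} if it contains an odd number of image lines.
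Following \cite{Har}, a graph without odd cycles is called \emph{balanced}. It
can be switched so that all its internal lines are direct. The balanced graphs
therefore sum to the bulk two-point function and its mirror image.

The amplitude $K_1$ is defined as in \cite{Kim,BBT1}. At energy $\omega$ and
far from the boundary, the two-point function of particle 1 is proportional to
$e^{-\kappa|x-x'|}+K_1e^{-\kappa(x+x')}$, where
\begin{equation}
\omega=m_1\cosh\theta,\qquad \kappa=-im_1\sinh\theta,\qquad
\kappa^2+\omega^2=m_1^2 .
\end{equation}
Hence
\begin{equation}
K_1=1-\frac{T}{2\kappa},
\label{KT}
\end{equation}
where $T$ is the sum of the unbalanced graphs, taken with the sign of a
self-energy. The external legs, at vertices $v_1$ and $v_2$, carry the factor
$e^{\kappa(\pm x_1\pm x_2)+\omega(y_1-y_2)}$, with a plus sign for a direct leg.
They are contracted with $z_a=\langle0|\phi_a|1\rangle$. Complete bulk
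propagators are amputated, so no line cuts off a balanced piece containing
exactly one external leg.

Write each propagator as
$\int_0^\infty dt\,(4\pi t)^{-1}\exp(-tm_e^2-X^2/4t)$, where $m_e$ is the mass
of the line $e$. Integrate over the positions of the $v$ vertices, omitting
the overall translation in $y$, and then over the common scale of the $t_e$.
An unbalanced graph becomes a constant times
\begin{equation}
\int_{\sum t_e=1}dt\;\frac{\Psi(t)}{D^{\,v-1/2}},\qquad
D=\sum_e t_em_e^2-\kappa^2Q(t)-\omega^2R(t).
\label{par}
\end{equation}
The weight $\Psi$ is positive. It is integrable, because at $\kappa=\omega=0$
the graph is a convergent integral of functions with logarithmic singularities
and exponential decay.

The forms $R$ and $Q$ are minima of $\sum_et_ej_e^2$ over currents $j_e$ in a
network with resistances $t_e$. For $R$, a unit current enters at $v_1$ and
leaves at $v_2$. For $Q$, the sources are the two signs in the external
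factor, and the current is reversed at the middle of every image line.

The open physical strip $0<\mathrm{Im}\,\theta<\pi/2$ corresponds to the
$\kappa^2$ plane cut along $(-\infty,0]$ and $[m_1^2,\infty)$. The first
property is the following.

\medskip
\noindent{\bf (I)} \emph{At every order in $\beta^2$, the function
$(4\kappa^2-m_1^2)(4\kappa^2-m_2^2)K_1$ is holomorphic in the open physical
strip. For $n=1$ the factor containing $m_2$ is omitted. Moreover, $T$ is
bounded as $\mathrm{Re}\,\theta\to\pm\infty$ in any closed substrip.}
\medskip

The proof applies the classical method of routing momenta through a graph
\cite{Sym,Nak} to a double cover. For the Landau equations with a boundary,
see \cite{DTW,BBT2}.

The double cover has two copies $v^\pm$ of each vertex. A direct line $vw$
lifts to $v^+w^+$ and $v^-w^-$, and an image line lifts to $v^+w^-$ and
$v^-w^+$. Let $q_i$ be $v_i^+$ or $v_i^-$ according as leg $i$ is direct or
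image, and let $\bar q_i$ be the other copy.

Take $0<\kappa<m_1$ and put $P=(\kappa,\omega)$, $\bar P=(-\kappa,\omega)$.
A pair of currents admissible for $\kappa^2Q$ and $\omega^2R$ is the same
thing as a mirror-symmetric flow of real two-momenta $\ell_e$ on the cover, in
which $P$ passes from $q_1$ to $\bar q_2$ and $\bar P$ from $\bar q_1$ to
$q_2$. Since $Q$ and $R$ are minima, every such flow gives
\begin{equation}
D\ge\sum_et_e\,(m_1^2-|\ell_e|^2).
\end{equation}

Suppose first that no single line of the cover separates $q_1$ from
$\bar q_2$. By Menger's theorem these points are joined by two paths with no
line in common. Send $P/2$ along each, and add the mirror image of this flow.
Every line then carries $0$, $\pm P/2$, $\pm\bar P/2$ or $(\pm P\pm\bar P)/2$.
These have lengths $0$, $m_1/2$, $\kappa$ or $\omega$, so
\begin{equation}
D\ge\min(\kappa^2,\omega^2)>0\qquad\text{for }0<\kappa^2<m_1^2 .
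\label{b1}
\end{equation}

On the mass shell $D$ is linear in $\kappa^2$. With
$\zeta=\kappa^2-m_1^2/2$ one has $D=D_*-\zeta\,(Q-R)$, where $Q-R$ is real and
$D_*\ge m_1^2/2$. For non-real $\zeta$ it follows that
\begin{equation}
|D|\ge\tfrac12m_1^2\,|\sin\arg\zeta| .
\label{b2}
\end{equation}
Near the interval in (\ref{b1}) one may also use
$\mathrm{Re}\,D(\kappa^2)=D(\mathrm{Re}\,\kappa^2)$. Thus $D$ avoids the
negative axis and stays away from zero, uniformly in $t$, on every closed
substrip. The graph is therefore holomorphic and bounded there.

Suppose next that one line of the cover separates $q_1$ from $\bar q_2$. Its
projection lies on no cycle, so it cuts the original graph into two pieces. If
both were unbalanced, both would have connected covers, and these would be
joined by two lines. Hence exactly one piece is balanced. That piece must
contain an external leg, and by amputation it contains both. The line carries
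the momentum $P-\bar P=(2\kappa,0)$.

Cutting each such graph at the first and the last line of this kind, one finds
that their sum is proportional to
\begin{equation}
\sum_{c,d}W_c\;\mathcal G_{cd}(-4\kappa^2)\;L_d .
\label{red}
\end{equation}
Here $W_c$ is the irreducible bulk vertex with two legs on shell, and
$\mathcal G(p^2)$ is the complete bulk propagator. The factor $L_d$ is the sum
of the unbalanced one-point graphs in which no line cuts off a balanced piece
containing the external leg.

The same routing applies to each factor. In $W$, send $P$ and $-\bar P$ in
halves along pairs of paths to the third leg. In the irreducible self-energy,
send $(2\kappa,0)$ in halves between the two legs. In $L$, do the same between
the two copies of the external vertex, and average with the mirror image. No
line carries more than before, so all three functions are holomorphic and
bounded on closed substrips.

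Consequently $\mathcal G^{-1}$ is holomorphic, and $\mathcal G$ is
$O(\kappa^{-2})$ at infinity. The masses are non-degenerate, so the
singularities of $\mathcal G$ are simple poles at $2\kappa=m_c$ with
$m_c<2m_1$. For $n\ge3$ one has $M_3/M_1=1+2\cos2\sigma>2$, so only $c=1,2$
occur. This proves (I).

For the second property, write the expectation value of $V_j$ on the half
plane as $U_j(1+\rho_j(x))$, where $U_j$ is the bulk value. The field equation
is $\partial_x^2\langle\phi\rangle=\beta\sum_j\alpha_j\langle V_j\rangle$. In
the bulk it gives $\sum_j\alpha_jU_j=0$, so $U_j=U$ is independent of $j$.
Integrating it over $x$ with the Neumann condition shows in the same way that
the length
\begin{equation}
\Lambda=\int_0^\infty\rho_j(x)\,dx
\end{equation}
is independent of $j$.

\medskip
\noindent{\bf (II)} \emph{At every order in $\beta^2$, as
$\mathrm{Re}\,\theta\to\infty$ inside the physical strip,}
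\begin{equation}
K_1=1-2i\,m_1\Lambda\,e^{-\theta}+o(e^{-\theta}).
\label{high}
\end{equation}

As section 3 shows, $\Lambda$ is proportional to the boundary energy. A
relation of this kind is known from the thermodynamic Bethe ansatz
\cite{DPTW,FO2}, and its bulk counterpart from \cite{DdV}. Here it is derived
from the graphs.

The sum (\ref{red}) tends to zero. By (\ref{b2}) and dominated convergence, so
does any other graph, unless the rational function $Q-R$ vanishes identically.
These exceptional graphs must now be identified. Consider the self-avoiding
paths from $v_1$ to $v_2$, counting the two external legs in their parity, and
call their union the \emph{core}. The rest of the graph consists of pieces
attached to the core at one vertex each.

If one of these paths is even, let its resistances tend to zero. Then $R\to0$.
But the two sources for $Q$ add up along this path, so a current must leave
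through other lines, and $Q$ stays away from zero. Hence in an exceptional
graph all the paths are odd.

The core is then balanced. Indeed, any cycle in it is joined to $v_1$ and
$v_2$ by two disjoint paths, and the two ways round an odd cycle would give
paths of both parities. Switch so that the core lines and the first leg are
direct. The second leg is then an image line, and the sources for $Q$ and $R$
coincide. The only remaining difference is that an unbalanced attached piece
can absorb $Q$-current, at a cost quadratic in that current.

If such pieces occur at just one vertex, they absorb nothing, by current
conservation, and $Q=R$. If they occur at two vertices $w$ and $w'$, a small
current removed at one and returned at the other makes $Q<R$, unless $w$ and
$w'$ are at the same potential.

These potentials differ for suitable resistances. Choose a self-avoiding path
from $v_1$ to $v_2$ through $w$. If $w'$ is not on it, follow another such
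path from $w'$ in both directions until it meets the first. Of the two
branches so obtained, keep one which does not end at $w$. Now let all other
resistances tend to infinity. The potential becomes strictly monotonic along
the chosen path and constant along the branch, so it differs at $w$ and $w'$.

The exceptional graphs are therefore those with a balanced core, only odd
paths, and unbalanced pieces at exactly one vertex. By amputation, their cores
are one-particle irreducible.

Since the potential is a sum of exponentials, the attached pieces can be
summed. A core vertex with $r$ legs becomes
$\sum_j(\beta\alpha_j)^{\otimes r}\langle V_j\rangle$, less the reference mass
matrix when $r=2$. Balanced pieces give the part $U$ of $\langle V_j\rangle$,
and the others give $U\rho_j(|x|)$.

Let $p^2+\Sigma(p^2,U)$ be the inverse bulk propagator built from cores with
the vertices $U$. Marking one vertex amounts to applying $U\partial_U$, and
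the position of the marked vertex is integrated over the whole line. Hence
\begin{equation}
T\;\longrightarrow\;2\Lambda\;z^{T}\,(U\partial_U\Sigma)\,z
\,\big|_{p^2=-m_1^2}.
\end{equation}
The function $\Sigma$ does not depend on the reference masses, since their
variation in a line cancels against that in the two-leg vertex. It contains no
ultraviolet scale either, so it is homogeneous of degree one in $(p^2,U)$. On
shell, $\Sigma z=m_1^2z$ and $z^T(1+\partial_{p^2}\Sigma)z=1$. Euler's identity
then gives $z^T(U\partial_U\Sigma)z=m_1^2$. Thus $T\to2m_1^2\Lambda$, and
(\ref{KT}) gives (II).

\section{Boundary Energy at Two Loops}

Let $E$ be the boundary energy, with the mass-independent cut-off term dropped,
so that $E\propto m$. If all $V_j$ are multiplied by a factor $\mu$, then
$\mu\,\partial_\mu E=hU\Lambda$.

Put $g=\beta^2/4\pi$. Without normal ordering, the coefficient of the $j$-th
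exponential is proportional to $m^{2+g\alpha_j^2}$. The product of these
coefficients is invariant under shifts of $\phi$, and
$\sum_j\alpha_j^2=2h$. A change of $\mu$ is therefore equivalent to a shift of
$\phi$ and a change of $m$ with $\mu\propto m^{2(1+g)}$. Hence
$hU\Lambda=E/(2+2g)$.

Normal ordering gives $U=(m^2/\beta^2)(1+O(\beta^4))$. From now on the
propagators have the masses $M_a$, and the units are $2m^2=1$. Then
$M_a=2\sin a\sigma$ and
\begin{equation}
\Lambda=4B\sigma E\,\big(1+O(\beta^4)\big).
\label{LE}
\end{equation}

By (\ref{roots}), the couplings needed are
\begin{equation}
C_{abc}=\frac{\beta}{\sqrt h}M_aM_bM_c,\qquad
C_{bbcc}=\frac{\beta^2}{h}M_b^2M_c^2\,(2+\delta_{bc}).
\end{equation}
The first formula holds when $a\pm b\pm c\equiv0\pmod h$, and otherwise
$C_{abc}=0$. Since $M_a=M_{h-a}$, the non-zero cubic couplings correspond one
to one to ordered triples of positive integers with $a+b+c=h$. The three
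masses are the sides of a triangle with opposite angles
$a\sigma,b\sigma,c\sigma$. The sums below use
\begin{equation}
F(N)=\sum_{b=0}^{N}\sin b\sigma\,\sin(N-b)\sigma
=\tfrac12\big(\sin N\sigma\cot\sigma-N\cos N\sigma\big).
\end{equation}

For such a triple the on-shell bubble is
\begin{equation}
\frac1{4\pi}\int_0^1\frac{du}{uM_b^2+(1-u)M_c^2-u(1-u)M_a^2}
=\frac{a}{2hM_aM_bM_c}.
\end{equation}
The external particle may carry the label $a$ or $h-a$, so
\begin{equation}
m_a^2-M_a^2=-\frac{\beta^2M_a}{h^2}\big[aF(h-a)+(h-a)F(a)\big]
=-\frac{\beta^2}{4h}M_a^2\cot\sigma
\label{mass}
\end{equation}
at one loop. This is the known uniform mass shift \cite{CM}.

The one-loop boundary energy is $\frac18\sum_aM_a=\frac18\cot\frac\sigma2$.
The next term was evaluated for the simply-laced theories in \cite{FO1}. It
comes from the figure-eight, dumbbell and theta graphs, with symmetry factors
$\frac18$, $\frac18$ and $\frac1{12}$. In the first two, both loops are image
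lines. The theta graph has three unbalanced switching classes. Each has one
image line and weight $\frac12$ on the whole plane.

Put $e_b=\sqrt{k^2+M_b^2}$ and use
$G_b(X)=\int\frac{dk}{2\pi}\,e^{ikx-e_b|y|}/2e_b$. The three graphs give, in
the same order,
\begin{equation}
E^{(2)}=\frac1{128}\sum_{b,c=1}^n\int\frac{dk}{2\pi}\frac1{e_be_c}
\Big[C_{bbcc}-\sum_a\frac{C_{abb}C_{acc}}{4k^2+M_a^2}
-\sum_a\frac{2\,C_{abc}^2}{M_a(M_a+e_b+e_c)}\Big].
\end{equation}
For $a+b+c=h$, rationalising the last denominator gives
\begin{multline}
\frac{M_a\,(4k^2+M_b^2M_c^2)}{e_be_c\,(M_a+e_b+e_c)}\\
=\frac{2k^2+M_b^2+M_c^2-M_a^2}{e_be_c}
-2+\frac{2M_c\cos b\sigma}{e_c}+\frac{2M_b\cos c\sigma}{e_b}.
\label{rat}
\end{multline}
Write $E^{(2)}=\beta^2(I_1+I_2)/64h$, where $I_2$ collects the last three
terms of (\ref{rat}). The rest is
\begin{equation}
I_1=\sum_{b,c=1}^n\int\frac{dk}{2\pi}\frac{M_b^2M_c^2}{e_be_c}
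\Big[1+\frac{2k^2\,\delta_{bc}}{4k^2+M_{2b}^2}
-\sum_a\frac{2k^2+M_b^2+M_c^2-M_a^2}{4k^2+M_b^2M_c^2}\Big],
\end{equation}
in which $a$ takes the values $b+c$ and $|b-c|$, with zero excluded.

Since $M_{b+c}^2+M_{b-c}^2=2M_b^2+2M_c^2-M_b^2M_c^2$, the bracket vanishes for
$b\ne c$. This removes all the elliptic integrals, much as non-meromorphic
terms cancel at one loop \cite{KK}. The diagonal terms leave
\begin{align}
I_1&=\sum_{b=1}^nM_b^4\int\frac{dk}{2\pi}
\Big[\frac2{4k^2+M_b^4}+\frac{2k^2}{e_b^2\,(4k^2+M_{2b}^2)}\Big]\nonumber\\
&=\sum_{b=1}^n\big(2\sin^2b\sigma+2\sin b\sigma-\sin2b\sigma\big)
=\frac h2+\frac12\cot\frac\sigma2 .
\end{align}

For $I_2$ one needs
\begin{equation}
\int\frac{dk}{2\pi}\,\frac{M_b^2M_c^2}{4k^2+M_b^2M_c^2}\,
\Big\{1,\ \frac{M_c\cos b\sigma}{e_c}\Big\}
=\sin b\sigma\,\sin c\sigma\;\Big\{1,\ 1-\frac{2b}h\Big\},
\end{equation}
where the second integral is done by putting $k=M_c\sinh u$. With $N=b+c$ and
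$\nu=N-h/2$, this gives
\begin{equation}
I_2=\sum_{N=1}^{h-1}\Big(\frac{4N}h-2\Big)F(N)
=\sum_{\nu=1-h/2}^{h/2-1}\nu\sin\nu\sigma
=\frac1{2\sin^2\frac\sigma2}-\frac h2 .
\end{equation}
Therefore
\begin{equation}
E=\frac18\cot\frac\sigma2
+\frac{\beta^2}{128h}\Big(\frac1{\sin^2\frac\sigma2}+\cot\frac\sigma2\Big)
+O(\beta^4).
\end{equation}
Combining this with (\ref{LE}) and (\ref{mass}), one obtains for every $n$
\begin{equation}
m_1\Lambda=2B\sigma\cos^2\frac\sigma2\,
\Big[1+B\sigma\Big(\frac12\tan\frac\sigma2+\frac14\Big)\Big]+O(\beta^6).
\label{two}
\end{equation}

The conjecture (\ref{KK}) can now be tested in two independent ways. First,
near $\theta_0=i(h/2-1)\sigma$ it is a regular non-zero factor times
\begin{equation}
\Big(1-\frac{iB\sigma}{\theta-\theta_0}\Big)^{1/2}
=1-\frac{iB\sigma}{2(\theta-\theta_0)}
+\frac{B^2\sigma^2}{8(\theta-\theta_0)^2}+\cdots .
\end{equation}
The double pole at order $\beta^4$ is forbidden by (I). It cannot come from a
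displaced simple pole, because by (\ref{mass}) the mass ratios do not move at
one loop.

Second, for $\mathrm{Re}\,\theta>0$ one has
\begin{equation}
\log\,(x)=ix\sigma+2i\sum_{s\ge1}\frac{\sin xs\sigma}{s}\,e^{-s\theta}.
\label{four}
\end{equation}
The coefficient of $e^{-\theta}$ in (\ref{KK}) then corresponds to
\begin{equation}
m_1\Lambda=2B\sigma\cos^2\frac\sigma2\,
\Big[1-\frac12B\sigma\cot\frac\sigma2\Big]+O(\beta^6).
\end{equation}
This agrees with (\ref{two}) at one loop and disagrees at two loops. Thus
(\ref{KK}) is false for every $n\ge1$.

\section{Exact Boundary Reflection Matrix}

From here on, factorised scattering is assumed, in the following sense. The
masses have their classical ratios, and the bulk $S$-matrix is the standard one
\cite{AFZ,CM},
\begin{equation}
S_{ab}=\prod_{\substack{p=|a-b|+1\\ \text{step }2}}^{a+b-1}\{p\}\{h-p\},\qquad
\{x\}=\frac{(x-1)(x+1)}{(x-1+2B)(x+1-2B)} .
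\label{S}
\end{equation}
Each coefficient of $K_a$ in powers of $\beta^2$ continues meromorphically in
$\theta$. Finally, with the label $h-a$ identified with $a$, the following
equations hold order by order \cite{GZ,FK}:
\begin{gather}
K_a(\theta)K_a(-\theta)=1,\qquad
K_a(\theta)K_a(\theta+i\pi)=S_{aa}(2\theta),\label{cu}\\
K_{a+b}(\theta)=K_a(\theta+ib\sigma)\,K_b(\theta-ia\sigma)\,
S_{ab}\big(2\theta+i(b-a)\sigma\big),\quad a+b<h.\label{bb}
\end{gather}
These assumptions do not exclude square roots by themselves. The branch points
of (\ref{KK}), for example, appear only after the series is summed.

\medskip
\noindent{\bf (III)} \emph{Under these assumptions, the Neumann amplitudes of
the $a_{2n}^{(2)}$ theory are given by (\ref{main}) to all orders. The series
$\epsilon$ is fixed by (\ref{exact}) below and satisfies (\ref{eps}).}
\medskip

Denote the right hand side of (\ref{main}) by $\hat K_a$. It will first be
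checked that $\hat K_a$ solves (\ref{cu}) and (\ref{bb}) for any $\epsilon$.
Unitarity holds block by block. For crossing, use
\[
(x)_\theta\,(x)_{\theta+i\pi}=(2x)_{2\theta},\qquad (x+2h)=(x),\qquad
(-x)=1/(x).
\]
The first fraction in (\ref{main}) gives $\{2c-1\}_{2\theta}$. The two
$\epsilon$-blocks cancel, because their arguments add up to $h$. The factor
$1/[n+c]_B$ gives $\{h+1-2c\}_{2\theta}$. The product over $c$ is
$S_{aa}(2\theta)$.

Crossing fixes the even powers of $e^{-\theta}$ in $\log\hat K_a$. The odd
powers follow from (\ref{four}) and
$\sum_{c=1}^a2\cos(c-\frac12)u=\sin au/\sin\frac u2$. The result is
\begin{equation}
\log\hat K_a=\tfrac12\log S_{aa}(2\theta)
+2i\sum_{s\ \mathrm{odd}}\frac{\sin as\sigma}{\sin\frac12s\sigma}\,
\frac{\chi_s}{s}\,e^{-s\theta},
\label{logK}
\end{equation}
where
\begin{align}
\chi_s&=\sin\big((\tfrac12-B)s\sigma\big)-\sin\tfrac12s\sigma
+\sin\tfrac12\pi s\;\big(2\lambda_s(\epsilon)-\lambda_s(B)\big),\nonumber\\
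\lambda_s(\epsilon)&=\cos\tfrac12s\sigma
-\cos\big((\tfrac12-\epsilon)s\sigma\big).
\end{align}
As observed in \cite{KY}, the bulk bootstrap makes $\sqrt{S_{aa}(2\theta)}$ a
solution of (\ref{bb}). The sum in (\ref{logK}) solves the corresponding
homogeneous equation, since
\[
\sin(a+b)u=e^{-ibu}\sin au+e^{iau}\sin bu .
\]
It is also invariant under $a\to h-a$, because $s$ is odd. So $\hat K_a$
satisfies (\ref{bb}).

Now consider the true amplitude. By (I), its possible poles in the open strip
are at $2\kappa=m_1$ and $2\kappa=m_2$, that is, at $\theta=i\pi/6$ and
$\theta=\theta_0$. For $n=1$ there is only the first, and
$\theta_0=i\pi/6$. For $n>1$, the residue of (\ref{red}) at the first point is
proportional to the on-shell coupling of three particles of type 1. This
coupling vanishes, because $S_{11}$ has no pole at $2\pi i/3$. In all cases,
then, the coefficients of $(\theta-\theta_0)K_1$ are holomorphic in the open
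strip.

The leading coefficient is $\theta-\theta_0$, which has a simple zero. Solving
for this zero order by order gives a unique series $\epsilon=O(\beta^2)$ such
that
\begin{equation}
K_1=\frac{\theta-\theta_0-i\epsilon\sigma}{\theta-\theta_0}\,
\big(1+O(\beta^2)\big),
\label{wei}
\end{equation}
where all coefficients of the last factor are holomorphic in the open strip.
Use this $\epsilon$ in
\begin{equation}
\hat K_1=\frac{(h-1+B)}{(B)(h-1)}\,
\frac{[n]_\epsilon\,[n+1]_\epsilon}{[n+1]_B}.
\end{equation}
The only factor here which is singular in the open strip is
$(h/2-1)/(h/2-1+\epsilon)$, contained in $[n]_\epsilon$. So $\hat K_1$ also has
the form (\ref{wei}).

Put $f_a=\log(K_a/\hat K_a)$. Every coefficient of $f_1$ is holomorphic in the
open strip. By (I) and (\ref{KT}), it tends to zero as
$\mathrm{Re}\,\theta\to\pm\infty$, uniformly in closed substrips. Equations
(\ref{cu}) give
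\begin{equation}
f_1(-\theta)=-f_1(\theta),\qquad f_1(\theta+i\pi)=-f_1(\theta).
\label{sym}
\end{equation}
These extend both properties to all the strips between the lines
$\mathrm{Im}\,\theta\in\frac\pi2\mathbb Z$.

The lines themselves, which contain the thresholds, are controlled by the
bootstrap. Iterating (\ref{bb}) gives
\begin{equation}
f_a(\theta)=\sum_{j=1}^af_1\big(\theta+i(a+1-2j)\sigma\big).
\label{fa}
\end{equation}
Set $a=h-1$ and use $f_{h-1}=f_1$ together with (\ref{sym}). One finds
\begin{equation}
f_1(\theta)=-\sum_{j=1}^{h-1}f_1(\theta+2\pi ij/h).
\end{equation}
Because $h$ is odd, none of the shifts $2\pi j/h$ is a multiple of $\pi/2$.
When $\theta$ is on or near one of the lines, every argument on the right is
therefore inside one of the open strips.

It follows that each coefficient of $f_1$ is entire and $2\pi i$-periodic, and
tends to zero uniformly as $\mathrm{Re}\,\theta\to\pm\infty$. By Liouville's
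theorem it vanishes. Then (\ref{fa}) gives $K_a=\hat K_a$ for all $a$.

Finally, comparing (\ref{logK}) with (II) gives the all-order relation
\begin{equation}
m_1\Lambda=2\cos\frac\sigma2\,\Big[\sin\frac\sigma2
-\sin\big((\tfrac12-B)\sigma\big)+\lambda_1(B)-2\lambda_1(\epsilon)\Big].
\label{exact}
\end{equation}
It determines $\epsilon$ order by order, since $\lambda_1'(0)\ne0$. Up to
$O(\beta^6)$, the bracket equals
\[
B\sigma\cos\frac\sigma2+\frac12B^2\sigma^2\sin\frac\sigma2
+(2\epsilon-B)\,\sigma\sin\frac\sigma2
+\Big(\frac12B^2-\epsilon^2\Big)\sigma^2\cos\frac\sigma2 .
\]
Comparison with (\ref{two}) gives
\begin{equation}
(2\epsilon-B)\Big[\sin\frac\sigma2
-\frac14(2\epsilon+B)\,\sigma\cos\frac\sigma2\Big]=O(\beta^6).
\end{equation}
This is (\ref{eps}), and the proof of (III) is complete.

As an illustration, the lightest amplitude of the $a_6^{(2)}$ theory is
\begin{equation}
K_1=\frac{(6+B)}{(B)(6)}\,\frac{[3]_\epsilon\,[4]_\epsilon}{[4]_B}.
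\end{equation}
To compare with the known one-loop results, put
\[
r_x=\frac{i\beta^2}{4h}\,\frac{\sinh\theta}{\cosh\theta-\cos x\sigma}.
\]
Then (\ref{main}) and (\ref{eps}) give
\begin{equation}
K_a=1+\sum_{c=1}^a(r_{h-c}-r_{c-1})+r_{h/2}
-\tfrac12\big(r_{h/2-a}+r_{h/2+a}\big)+O(\beta^4).
\end{equation}
For $h=7$ this reproduces all three amplitudes calculated in \cite{KK}. The
half residues come from a zero which moves at half the usual rate:
$\sqrt{[x]_B}$ and $[x]_{B/2}$ agree at one loop.

The same argument settles the parent theory. Its particles are
$a=1,\dots,h-1$, and its $S$-matrix is (\ref{S}) without the factors
$\{h-p\}$. Charge conjugation gives $K_{h-a}=K_a$, so the equations of
factorised scattering are again (\ref{cu}) and (\ref{bb}).

\medskip
\noindent{\bf (IV)} \emph{Assuming factorised scattering, the Neumann amplitudes
of the $a_{2n}^{(1)}$ theory are, to all orders,}
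\begin{equation}
K_a(\theta)=\prod_{c=1}^{a}\frac{(c-1)(h-c+B)}{(c-1+B)(h-c)} .
\label{parent}
\end{equation}

Indeed, the $\mathbb Z_h$ symmetry of this theory is preserved by the boundary
and leaves no field component invariant. Hence $L_d=0$ in (\ref{red}), and the
proof of (I) shows that $K_1$ has no singularity in the open strip. The same is
true of (\ref{parent}) for $a=1$. That formula solves (\ref{cu}) and
(\ref{bb}) by the calculation above, with the $\lambda_s$ terms omitted. The
proof that $f_a=0$ then applies unchanged. Formula (\ref{parent}) is the one
conjectured in eq.\ (3.20) of \cite{DG}.

\section{Conclusions}

The square root singularity proposed for the $a_{2n}^{(2)}$ theory is an
artefact of extrapolating from one loop. Its failure at two loops follows from
the Feynman rules alone. Given factorised scattering, the Neumann amplitudes
are the finite products (\ref{main}) to all orders, and these have no branch
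points. In the $a_{2n}^{(1)}$ theory the freedom in solving the boundary
equations is removed completely.

The equality $\epsilon=B/2$ has been established only through two loops. The
boundary equations cannot improve on this, since they hold for every
$\epsilon$. That freedom matches the integrable boundary coupling allowed for
the long root \cite{BCDR,FO2}. By (\ref{exact}), an all-order proof is
equivalent to an exact evaluation of the single number $m_1\Lambda$. The
analysis also says nothing about corrections which vanish to all orders in
$\beta^2$.

The routing argument behind (I) uses only the existence of a lightest mass and
the absence of derivative couplings. It should therefore be useful for the
other affine Toda theories with the Neumann condition. For even Coxeter number,
however, the last step of section 4 fails, and the thresholds would have to be
examined separately.

\end{document}
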